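\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\sq}[1]{\big\|\big(#1\big)\big\|_{L^p(l^2)}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\pf}{\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\vspace{0.2cm}}

\begin{document}
\title[$L^p$ Sobolev spaces on p.c.f. self-similar sets]{$L^p$ Sobolev spaces on p.c.f. self-similar sets: critical orders, orthonormal splines and sharp atomic decompositions}
\author{Claude}
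\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Sobolev spaces $H^{\sigma,p}(K)$, $1<p<\infty$, on a post-critically finite self-similar set with a self-similar measure. The measure need not be doubling and the harmonic structure need not be regular. First, we compare $H^{\sigma,p}(K)$ with its Dirichlet and Neumann versions and find all critical orders. Second, we construct locally supported orthonormal splines which give atomic decompositions up to any prescribed order, critical orders included. Third, we determine exactly when the Haar and tent systems are unconditional bases, and exactly when they are Schauder bases.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A post-critically finite (p.c.f.) self-similar set $K$ has a finite boundary $V_0$. Kigami's theory \cite{Ki} equips it with a Laplacian $\Delta$, a Green's operator $G$ and normal derivatives $\partial_\nu$. Following Strichartz \cite{St}, one obtains three scales of Sobolev spaces: $H^{\sigma,p}(K)$, which carries no boundary condition, and the Bessel potential spaces $H^{\sigma,p}_D(K)$ and $H^{\sigma,p}_N(K)$ of the Dirichlet and Neumann Laplacians.

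Cao and Qiu \cite{CQ1} proved two theorems about these scales when $p=2$, the harmonic structure is regular, and the measure is Ahlfors regular for the resistance metric. Their comparison theorem gives $H^{\sigma,2}_D$ and $H^{\sigma,2}_N$ multiharmonic complements in $H^{\sigma,2}$, except at the critical orders $2j+d_S/2$ and $2j+2-d_S/2$ respectively, where $d_S$ is the spectral dimension. Their atomic decomposition theorem uses Haar functions and tent functions alternately on the intervals between critical orders, and does not cover these orders.

We remove the three restrictions and fill the gaps. Let $r_i$ be the resistance weights of any harmonic structure, and let $\mu$ be a self-similar measure with weights $\mu_i$. We assume only the usual condition
\[\tau_i:=r_i\mu_i<1,\qquad 1\le i\le N,\]
under which the Laplacians are constructed in \cite{Ki}. Throughout, $1<p<\infty$ and $p'=p/(p-1)$.

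Local exponents take over the role of $d_S/2$. Every address $\omega$ of a vertex $x\in V_*$ ends in a periodic sequence $vvv\cdots$, and we put $d_\omega=\log\mu_v/\log\tau_v\in(0,1)$. Let $d_1(x)\le d_2(x)$ be the two smallest of these numbers, counted with multiplicity, with $d_2(x)=\infty$ if $x$ has only one address. In the setting of \cite{CQ1}, every $d_\omega$ equals $d_S/2$.

\begin{thm}\label{A}
For $q\in V_0$ and $j\ge0$, assign the order $2j+2d_1(q)/p$ to the Dirichlet functional $\Delta^jf(q)$, and the order $2j+2-2d_1(q)/p'$ to the Neumann functional $\partial_\nu\Delta^jf(q)$. Let $\sigma\ge0$.

(a). Such a functional is continuous on $H^{\sigma,p}$ if and only if its order is less than $\sigma$.

(b). The closure of $H_D^{\sigma,p}$ in $H^{\sigma,p}$ is the common kernel of the Dirichlet functionals of order less than $\sigma$. These functionals are independent, and their kernel has a complement consisting of multiharmonic functions.

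(c). $H_D^{\sigma,p}$ is closed in $H^{\sigma,p}$ if and only if $\sigma$ is not the order of a Dirichlet functional.

The same holds for $H_N^{\sigma,p}$ with the Neumann functionals.
\end{thm}

The spaces at the critical orders are described explicitly by (\ref{compare}) below.\\

Our second result is an atomic decomposition with no exceptional orders. We write $H_b^{\sigma,p}$ with $b\in\{\emptyset,D,N\}$, where $H_\emptyset^{\sigma,p}=H^{\sigma,p}$. Let $K_w$ be the cell of a word $w$, and let $\Lambda(t)$ be the partition of $K$ into the maximal cells with $\tau_w\le t$.

\begin{thm}\label{B}
Let $M\ge1$ and $b\in\{\emptyset,D,N\}$. There are $\rho\in(0,1)$ and an orthonormal basis $\{\varphi\}$ of $L^2(K)$ consisting of piecewise multiharmonic functions, with the following properties.

(a). Each $\varphi$ is attached to a word $w=w(\varphi)$ in some $\Lambda(\rho^n)$, and is supported in the cells of $\Lambda(\rho^n)$ that meet $K_w$. Boundedly many $\varphi$ are attached to each word.

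(b). For all $1<p<\infty$ and all $0\le\sigma\le2M$, $\{\varphi\}$ is an unconditional basis of $H_b^{\sigma,p}$. A function $f\in L^p$ belongs to this space if and only if the right side below is finite, and
\[\|f\|_{H_b^{\sigma,p}}\asymp\Big\|\Big(\sum_\varphi\tau_{w(\varphi)}^{-\sigma}\,\mu_{w(\varphi)}^{-1}\,|\langle f,\varphi\rangle|^2\,1_{K_{w(\varphi)}}\Big)^{1/2}\Big\|_p.\]
\end{thm}

Lastly, we find the exact scope of the two expansions in \cite{CQ1}. Let $f^w$ denote $f\circ F_w^{-1}$, extended by zero outside $K_w$. Let $\chi$ run through a basis of the functions $\sum_ia_i1_{K_i}$ of mean zero, and let $\psi_x$, $x\in V_1\setminus V_0$, be the tent functions of the first level. Put $\cH_{k-1}=\ker\Delta^k$. For $k\ge0$ consider the systems
\[\mathfrak H_k=\{\text{a basis of }\cH_{k-1}\}\cup\{G^k1\}\cup\{G^k\chi^w\},\qquad
\mathfrak T_k=\{\text{a basis of }\cH_k\}\cup\{G^k\psi_x^w\},\]
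where $w$ runs through all words. A \emph{natural order} lists the multiharmonic functions first and the others by non-increasing $\tau_w$. Put
\[\alpha=\max_{V_1\setminus V_0}d_1,\qquad\beta=\min_{V_1\setminus V_0}d_2,\qquad\alpha_+=\max_{V_1}d_1,\qquad\alpha_-=\min_{V_1}d_1.\]
Let $\mathscr C(p)$ be the supremum of the $\sigma$ such that every harmonic function differs from its cell averages on $\Lambda(t)$ by $O(t^{\sigma/2})$ in $L^p$. This is the analogue of the critical curve in \cite{CQ3}. For a family of coefficients, let
\[\|c\|_{\sigma,p}=\Big\|\Big(\sum_{w,\xi}\tau_w^{-\sigma}|c_{w,\xi}|^21_{K_w}\Big)^{1/2}\Big\|_p,\]
where $\xi$ stands for $\chi$ or $\psi_x$.

\begin{thm}\label{C}
Let $\sigma\ge0$ and $k\ge0$.

(a). $\mathfrak H_k$ is an unconditional basis of $H^{\sigma,p}$ if and only if
\[-\min\{\beta,2\alpha_-/p'\}<\sigma-2k<\min\{\beta,2\beta/p\},\]
and $\mathfrak T_k$ is an unconditional basis of $H^{\sigma,p}$ if and only if
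\[\max\{\alpha,2\alpha_+/p\}<\sigma-2k<2-\max\{\alpha,2\alpha/p'\}.\]
In these ranges, $f=h+\sum c_{w,\xi}G^k\xi^w$ has norm $\asymp\|h\|_p+\|c\|_{\sigma-2k,p}$, where $h$ collects the multiharmonic terms.

(b). In a natural order, $\mathfrak H_k$ is a Schauder basis of $H^{\sigma,p}$ if and only if
\[-\min\{\mathscr C(p'),2\alpha_-/p'\}<\sigma-2k<\min\{\mathscr C(p),2\beta/p\},\]
and $\mathfrak T_k$ is one if and only if $2\alpha_+/p<\sigma-2k<2-2\alpha/p'$.
\end{thm}

For an illustration, take the Sierpinski gasket with the standard energy and weights $\mu_1\ge\mu_2\ge\mu_3$, and put $d^{(i)}=\log\mu_i/\log(3\mu_i/5)$. Then $\alpha_-=d^{(1)}$, $\alpha=\beta=d^{(2)}$ and $\alpha_+=d^{(3)}$. For $p=2$ all three numbers are critical orders, while the Haar system is a basis exactly for $\sigma<d^{(2)}$. So the thresholds of the two theorems of \cite{CQ1} differ in general. For equal weights, $\mathfrak T_0$ is an unconditional basis of $H^{\sigma,p}$ for some $\sigma$ if and only if
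\[\max\{p,p'\}<\Big(\frac32-\frac{\log5}{\log3}\Big)^{-1}\approx28.55.\]

We now turn to related work. The sequel \cite{CQ2} studies tangents, the spaces $H_0^\sigma$ and interpolation for $p=2$, partly for more general self-similar measures. For the Ahlfors regular measure, the lines $\sigma=d_S/p$ and $\sigma=2-d_S/p'$ and their role in boundary conditions are known from the work of Strichartz and of Cao and Qiu; see \cite{St} and the discussion in \cite{CQ3}. We claim no novelty for that special case of Theorem \ref{A}. For the same measure, \cite{CQ3} uses Haar and vertex expansions in Besov spaces. In Euclidean Sobolev spaces, the sufficient range for unconditionality of the Haar system is due to Triebel \cite{T2}, its necessity to Seeger and Ullrich \cite{SU}, and the Schauder range to Garrig\'os, Seeger and Ullrich \cite{GSU}.

Several of our tools come from earlier papers. Multiharmonic splines are due to Strichartz and Usher \cite{StU}. The idea of enlarging a spline space until it has a local orthogonal basis is due, on the line, to Donovan, Geronimo and Hardin \cite{DGH}; see also \cite{ABGH}. We take from \cite{CQ1} the reduction of boundary behavior to sequences, and from \cite{GSU} the comparison of partial sums with smooth approximations. Two ingredients particular to the present setting are a maximal inequality over vertex neighborhoods, which replaces doubling, and an ergodic argument showing that unconditionality in $H^{\sigma,p}$ forces the atoms to satisfy the $L^2$ condition.

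Section 2 contains the setting and the basic inequalities. Section 3 constructs the spline spaces. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5, and Theorem \ref{C} in Sections 6 and 7. The constants in $\lesssim$ and $\asymp$ never depend on functions, words or levels. We always write $s=\sigma/2$.

\section{The Laplacians, Sobolev spaces and averaging operators}
We use the standard theory in \cite[Chapters 1 and 3]{Ki}. The set $K$ is connected and p.c.f., with injective maps $F_1,\dots,F_N$, $N\ge2$, coding map $\pi$ and post-critical set $\mathcal P=\pi^{-1}(V_0)$. We write $K_w=F_wK$ and $V_m=\bigcup_{|w|=m}F_wV_0$, and we extend $r,\mu,\tau$ multiplicatively to words. Functions are real, and are complexified for interpolation.

\subsection{Cells and addresses}
Distinct cells of a partition meet only in their boundaries $F_wV_0$, and $V_0\cap K_w\subset F_wV_0$. Each $y\in V_*\setminus V_0$ is uniquely $F_wx$ with $x\in V_1\setminus V_0$, and then $\pi^{-1}(y)=w\pi^{-1}(x)$. In particular the number of addresses of a vertex is bounded. If $vvv\cdots\in\mathcal P$, then $r_v<1$ by \cite[Proposition 3.1.8]{Ki}, so $0<d_\omega<1$.

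For $q\in V_0$, the addresses of $F_wq$ include $w\pi^{-1}(q)$. Taking $K_w$ disjoint from $V_0$, we see that $d_2\ge\beta$ on all of $V_*$. Since $K$ is connected, some vertex has two addresses, so $\beta<1$. Every address of a vertex has a tail in $\mathcal P$, so $\alpha_-=\min_{V_0}d_1\le\beta$.

Fix $0<\rho\le(\min\tau_i)^2$; its value is chosen in Section 3. Put $\Lambda_n=\Lambda(\rho^n)$ and $V_{\Lambda_n}=\bigcup_{w\in\Lambda_n}F_wV_0$. The cells of $\Lambda_n$ are called $n$-cells. They have $\tau_w\asymp\rho^n$, and each meets boundedly many others. For $x\in V_{\Lambda_n}$, the \emph{star} $U_n(x)$ is the union of the $n$-cells containing $x$.

Let $K_n(\omega)$ be the $n$-cell whose word is a prefix of $\omega$. The finitely many $\omega\in\pi^{-1}(V_1)$ are eventually periodic, so for them
\begin{equation}\label{mass}
\mu(K_n(w\omega))\asymp\mu_w(\rho^n/\tau_w)^{d_\omega}\qquad\text{if }\rho^n\le\tau_w.
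\end{equation}
Call an address $\omega$ of $x$ \emph{principal} if $d_\omega=d_1(x)$. By (\ref{mass}), for $x\in V_{\Lambda_m}$ and $\omega\in\pi^{-1}(x)$,
\begin{equation}\label{mass2}
\begin{aligned}
\mu(K_{m+k}(\omega))&\asymp\rho^{kd_\omega}\mu(K_m(\omega)),\\
\mu(K_m(\omega))&\asymp\mu(U_m(x))\quad\text{if $\omega$ is principal.}
\end{aligned}
\end{equation}
The other cells of a star may be much lighter.

\subsection{Sobolev spaces}
The energy $\cE$ is a Dirichlet form on $L^2(K,\mu)$ with compact resolvent \cite[Theorem 3.4.6]{Ki}. Its kernel is the constants, so $\|u-\int u\,d\mu\|_2^2\lesssim\cE(u)$.

Let $\mathcal T=\operatorname{span}\{\psi_x:x\in V_1\setminus V_0\}$. Let $\Xi$ be a basis of $\mathcal T$, and let $\{\tilde\xi\}$ be its dual basis for $\cE$. The systems $\{\xi^w\}$ and $\{r_w\tilde\xi^w\}$ are $\cE$-biorthogonal, and $G=(-\Delta_D)^{-1}$ is given by
\begin{equation}\label{green}
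Gu=\sum_w\sum_{\xi\in\Xi}r_w\langle u,\tilde\xi^w\rangle\,\xi^w.
\end{equation}
The terms belonging to one word $w$ form an operator of norm $\lesssim\tau_w$ on $L^t(K_w)$, $1\le t\le\infty$. Hence $G$ is bounded on each $L^t$, and multiharmonic functions are bounded.

Put $H^{2,p}=\cH_0\oplus GL^p$ and $\Delta(h+Gu)=-u$. (Uniqueness of this representation for $p<2$ is checked in Section 3.1.) For $f=h+Gu$ we have $f(q)=h(q)$ and $\partial_\nu f(q)=\cE(h,h_q)-\langle u,h_q\rangle$, where $h_q$ is harmonic with boundary values $1_{\{q\}}$. The following standard facts extend from $p=2$ by continuity in $u$:
\[\Delta(f\circ F_w)=\tau_w(\Delta f)\circ F_w,\qquad\langle\Delta f,g\rangle-\langle f,\Delta g\rangle=\sum_{V_0}(g\,\partial_\nu f-f\,\partial_\nu g).\]
So do the \emph{matching conditions}. Suppose $f\circ F_w\in H^{2,p}$ for every $w$ in a partition. At a vertex $x$ of the partition, $f$ has a value from each cell containing $x$, and it has the \emph{flux}
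\[\sum_{w:\,x\in K_w}r_w^{-1}\partial_\nu(f\circ F_w)(F_w^{-1}x),\]
which is unchanged by refinement. Then $f\in H^{2,p}$ if and only if the values agree at every vertex and the flux vanishes off $V_0$. On $V_0$ the flux is $\partial_\nu f$.

Define $H^{2k,p}=\cH_{k-1}\oplus G^kL^p$, with norm $\|f\|_p+\|\Delta^kf\|_p$, and define $H^{2k+2\theta,p}=[H^{2k,p},H^{2k+2,p}]_\theta$. Interpolation gives
\begin{equation}\label{lift}
H^{\sigma+2k,p}=\cH_{k-1}\oplus G^kH^{\sigma,p},\qquad\sigma\ge0.
\end{equation}
For an index $a=(q,j,\iota)$ with $\iota\in\{D,N\}$, let $\ell_af=\Delta^jf(q)$ if $\iota=D$, and $\ell_af=\partial_\nu\Delta^jf(q)$ if $\iota=N$. We call $\iota$ the type of $a$.

For $b\in\{D,N\}$ put $H_b^{\sigma,p}=(1-\Delta_b)^{-\sigma/2}L^p$. As for $p=2$, the space $H_b^{2k,p}$ is the common kernel in $H^{2k,p}$ of the $\ell_a$ of type $b$ with $j<k$. Generators of symmetric sub-Markov semigroups have bounded imaginary powers on $L^p$ \cite{Co}. Therefore $H_b^{\sigma,p}=[L^p,H_b^{2M,p}]_{\sigma/2M}$ for $0<\sigma<2M$, by \cite[1.15.3]{T1}. We also set $H_D^{-\sigma,p}=(H_D^{\sigma,p'})^*$, so that $G:H_D^{\sigma,p}\to H_D^{\sigma+2,p}$ is an isomorphism for all real $\sigma$.

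\subsection{Averaging operators}
Let $E_n$ be the conditional expectation on the $n$-cells, let $\av_Uf$ be the mean of $f$ on $U$, and put
\[A_nf=E_nf+\sum_{x\in V_{\Lambda_n}}1_{U_n(x)}\av_{U_n(x)}f.\]
This operator is symmetric and preserves positivity. It satisfies $A_n=A_nE_n=E_nA_n$ and $A_{n+1}|f|\lesssim A_n|f|$. Fix $M\ge1$, and let $\cS_n$ be the space of $f$ with $f\circ F_w\in\cH_{3M-1}$ for all $w\in\Lambda_n$.

\begin{lemma}\label{avg}
(a). For $1\le t\le\infty$, any countable family $(f_i)$ and any levels $n_i$,
\[\|(A_{n_i}f_i)\|_{L^p(l^t)}\lesssim\|(f_i)\|_{L^p(l^t)}.\]

(b). If $\max\{p,2\}<t<\infty$, then $\sq{f_n}\lesssim\sq{(E_n|f_n|^t)^{1/t}}$.

(c). If $g\in\cS_{n+2}$, $k\ge0$ and $2\le t<\infty$, then
\[|g|\lesssim E_n|g|,\qquad(E_n|g-E_{n+k}g|^t)^{1/t}\lesssim\rho^{k/t}E_n|g|.\]
\end{lemma}

\pf (a). From a finite family of stars, select a subfamily with the same union in which no star contains another. Its centers are distinct. Suppose $z\notin V_*$ lies in the selected stars $U_{n_i}(x_i)$, where $n_1$ is the least level, and let $K_w$ be the $n_1$-cell containing $z$. Then every $x_i$ lies in $K_w$. If $x_i\notin F_wV_0$, then $U_{n_i}(x_i)\subset K_w\subset U_{n_1}(x_1)$, which is excluded. So $z$ lies in at most $\#V_0$ selected stars.

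The maximal operator over stars is therefore of weak type $(1,1)$, and hence bounded on $L^p$. Together with Doob's inequality this proves the case $t=\infty$. The case $t=1$ follows by symmetry, and the rest by interpolation.

(b). We have $|\langle f_n,u_n\rangle|\le\int(E_n|f_n|^t)^{1/t}(E_n|u_n|^{t'})^{1/t'}d\mu$. Apply (a) to $(|u_n|^{t'})$ in $L^{p'/t'}(l^{2/t'})$ and use duality.

(c). All norms on $\cH_{3M-1}$ are equivalent, which gives the first bound and the case $k\le2$. For $u\in\cH_{3M-1}$ and a partition $\Lambda$, the Poincar\'e inequality gives
\[\sum_{v\in\Lambda}\int_{K_v}|u-\av_{K_v}u|^2d\mu\lesssim\sum_{v\in\Lambda}\mu_v\cE(u\circ F_v)\le\max_{v\in\Lambda}\tau_v\cdot\cE(u).\]
Apply this in each $(n+2)$-cell, where $\max\tau_v\lesssim\rho^k$, and combine it with the first bound.\epf

Call a sequence of linear operators $T_n$ \emph{local} if $|T_nf|\le CA_n^c|f|$ for fixed $C$ and a fixed power $c$. Equivalently, the kernel of $T_n$ is dominated by that of $CA_n^c$. Adjoints and products of local sequences are local, and local sequences are bounded on $L^p(l^2)$ by Lemma \ref{avg}(a). A \emph{step} is a passage from an $n$-cell to one that meets it.

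\begin{lemma}\label{square}
Let $T_n$ be local, with range in $\cS_{n+2}$. Suppose that $T_n^*1$ vanishes outside the $n$-cells within a bounded number of steps of $V_0$. Then
\[\Big\|\sum_nT_nf_n\Big\|_p\lesssim\sq{f_n},\qquad\sq{T_n^*f}\lesssim\|f\|_p.\]
\end{lemma}

\pf By duality it suffices to prove the first bound, for finite sums and all $p$. Let $\|g\|_{p'}\le1$, $g_0=E_0g$ and $g_m=(E_m-E_{m-1})g$. Burkholder's inequality \cite{Bu} gives $\|(g_m)\|_{L^{p'}(l^2)}\lesssim1$. Fix $t>\max\{p,p'\}$.

For $k\ge1$ we have $\langle T_nf_n,g_{n+k}\rangle=\langle(I-E_{n+k-1})T_nf_n,g_{n+k}\rangle$. By Lemma \ref{avg}, the sum of these terms over $n$ is $\lesssim\rho^{k/t}\sq{f_n}$.

Now let $n=m+k$ with $k\ge0$. Consider an $n$-cell more than a fixed number of steps from $V_{\Lambda_m}$. There $T_n^*g_m$ depends only on cells where $g_m$ takes a single value, so $T_n^*g_m=g_mT_n^*1=0$. Hence
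\[|T_n^*g_m|\lesssim A_n^c(1_Y|g_m|),\]
where $Y$ is the union of the $n$-cells within a larger fixed number of steps of $V_{\Lambda_m}$. Each $m$-cell contains boundedly many cells of $Y$, so $E_m1_Y\lesssim(\max\mu_i)^k$. Lemma \ref{avg}(a),(b) now gives
\[\|(T_{m+k}^*g_m)_m\|_{L^{p'}(l^2)}\lesssim(\max\mu_i)^{k/t}.\]
Both bounds are summable in $k$.\epf

\section{Orthogonal splines}
\subsection{The spline spaces}
Let $\mathcal I$ be the set of indices $a=(q,j,\iota)$ with $j<M$, and put $\cH=\cH_{2M-1}$. Suppose $h\in\cH$ and $\ell_ah=0$ for all $a\in\mathcal I$. The Gauss--Green formula gives $\|\Delta^Mh\|_2^2=\langle h,\Delta^{2M}h\rangle=0$, and then $h=0$. Since $\dim\cH=\#\mathcal I$, there is a basis $\{e_a\}$ of $\cH$ with $\ell_{a'}e_a=\delta_{aa'}$.

A \emph{spline of depth $m$} is a function $f\in H^{2M,2}$ with $f\circ F_w\in\cH$ for $|w|=m$. Let $\cZ$ be the space of splines, of any depth, that are annihilated by all $\ell_a$, $a\in\mathcal I$.

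The space $\cZ$ is dense in every $L^p$. Indeed, given $w$ and a large $m$, prescribe the value $1$ at the points of $V_m\cap K_w$ outside $F_wV_0$, and let all other data on the cells of depth $m$ be zero. The resulting elements of $\cZ$ are uniformly bounded and converge almost everywhere to $1_{K_w}$. This also gives the uniqueness claimed in Section 2.2, since $\langle h+Gu,\Delta z\rangle=-\langle u,z\rangle$ for $z\in\cZ$.

\begin{lemma}\label{bubble}
There are $\epsilon>0$ and $\phi_a\in e_a+\cZ$, $a\in\mathcal I$, such that
\[\langle\phi_a,\phi_{a'}\rangle=\langle\phi_a,e_{a'}\rangle=\epsilon\delta_{aa'}.\]
\end{lemma}

\pf Let $\{e_a^*\}\subset\cH$ be the $L^2$-dual basis of $\{e_a\}$. For small $\epsilon$, the matrix $\epsilon I-\operatorname{Gram}(\epsilon e_a^*)$ is positive definite. The set $e_a+\cZ$ is dense in $L^2$, and the map $z\mapsto(\langle z,e_{a'}\rangle)_{a'}$ from $\cZ$ to $\mathbb R^{\mathcal I}$ is onto. So there are $y_a\in e_a+\cZ$, arbitrarily close to $\epsilon e_a^*$, with $\langle y_a,e_{a'}\rangle=\epsilon\delta_{aa'}$. Take them so close that $\epsilon I-\operatorname{Gram}(y_a)$ is positive definite. As $\dim\cZ=\infty$, this is the Gram matrix of some $z_a\in\cZ$ orthogonal to all $y_{a'}$ and $e_{a'}$. Put $\phi_a=y_a+z_a$.\epf

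Let $\cU_0=\operatorname{span}\{e_a-\phi_a\}\subset\cZ$ and $\cU=\cU_0\oplus\operatorname{span}\{\phi_a\}$. The sum is orthogonal and $\cH\subset\cU$. Choose $m_0$ at least the depth of every $\phi_a$, with $N^{m_0}>\#\mathcal P$, and fix $\rho=(\min\tau_i)^{m_0+1}$. Each word of $\Lambda_{n+1}$ then extends its prefix in $\Lambda_n$ by at least $m_0$ letters. Consequently the spaces
\[\hat\cV_n=\{f:f\circ F_w\in\cU\text{ for all }w\in\Lambda_n\},\qquad\cV_n^b=\hat\cV_n\cap H_b^{2M,2}\]
increase with $n$, and $\hat\cV_n\subset\cS_{n+1}$. Let $\Pi_n^b$ be the orthogonal projection onto $\cV_n^b$, and let $Q_n^b=\Pi_{n+1}^b-\Pi_n^b$. We omit the index $b=\emptyset$.

These projections are explicit. The space $\hat\cV_n$ is the orthogonal sum of the spaces $\cU_0^w$, $w\in\Lambda_n$, and of \emph{blocks} labelled $(x,j,\iota)$, $x\in V_{\Lambda_n}$. A block consists of the functions
\[f=\sum_{w\in\Lambda_n:\,x\in K_w}t_w\,\phi^w_{(F_w^{-1}x,j,\iota)}.\]
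Let $\eta_{(x,j,\iota),n}$ be the element with $t_w=(\tau_w/\rho^n)^j$ if $\iota=D$, and with $t_w=(\rho^n/\tau_w)^{j+1}$ if $\iota=N$. Writing $\eta$ for it, we have
\begin{equation}\label{eta}
|\eta|\lesssim1_{U_n(x)}\lesssim E_n|\eta|,\qquad\|\eta\|_2^2\asymp\mu(U_n(x)).
\end{equation}

Each matching condition involves only one block. If $\iota=D$, the values of $\Delta^jf$ at $x$ are $\tau_w^{-j}t_w$, and they agree exactly when $f\in\mathbb R\eta$. If $\iota=N$, the flux of $\Delta^jf$ at $x$ is
\begin{equation}\label{flux}
\sum_w\mu_w\tau_w^{-j-1}t_w=\epsilon^{-1}\rho^{-n(j+1)}\langle f,\eta\rangle.
\end{equation}
Thus $\cV_n$ is the orthogonal sum of the $\cU_0^w$ and one subspace of each block. This subspace is $\mathbb R\eta$ if $\iota=D$. If $\iota=N$, it is the orthogonal complement of $\eta$ for $x\notin V_0$, and the whole block for $x\in V_0$. Boundary conditions remove the directions $\eta_{a,n}$:
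\begin{equation}\label{bdry}
\Pi_n^b=\Pi_n-\sum_{a\in\mathcal I\text{ of type }b}P_{a,n},
\end{equation}
where $P_{a,n}$ is the orthogonal projection onto $\mathbb R\eta_{a,n}$. By (\ref{eta}), $|\Pi_n^bf|$, $|P_{a,n}f|$ and $|Q_n^bf|$ are all $\lesssim A_n|f|$. Since $\cZ\subset\bigcup_n\cV_n^b$, it follows that $\Pi_n^bf\to f$ in $L^p$ for every $f\in L^p$.

\subsection{A square function characterization}
\begin{theorem}\label{LP}
For $0\le\sigma\le2M$, the space $H_b^{\sigma,p}$ consists of the $f\in L^p$ for which the right side below is finite, and
\[\|f\|_{H_b^{\sigma,p}}\asymp\|\Pi_0^bf\|_p+\sq{\rho^{-ns}Q_n^bf}.\]
Moreover $\Pi_n^bf\to f$ in $H_b^{\sigma,p}$. If $s>0$, then
\begin{align}
\|f\|_{H_b^{\sigma,p}}&\asymp\|f\|_p+\sq{\rho^{-ns}(f-\Pi_n^bf)},\label{approx}\\
\Big\|\sum_nf_n\Big\|_{H_b^{\sigma,p}}&\lesssim\sq{\rho^{-ns}f_n}\qquad\text{for }f_n\in\cV_n^b.\label{synth}
\end{align}
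\end{theorem}

\pf By (\ref{bdry}), $Q_n^b$ maps $\cV_n$ to functions supported in $\bigcup_{q\in V_0}U_n(q)$. In particular Lemma \ref{square} applies to $Q_n^b$, which settles $s=0$.

Let $s=k\in\{1,\dots,M\}$. The sequence $T_n=\rho^{nk}\Delta^kQ_n^b$ is local by Lemma \ref{avg}(c) and scaling, and has range in $\cS_{n+2}$. Also
\[\langle T_nf,1\rangle=\rho^{nk}\sum_{q\in V_0}\partial_\nu\Delta^{k-1}Q_n^bf(q),\]
which vanishes if $f$ is supported more than a few steps from $V_0$. Lemma \ref{square} gives $\|\Delta^k\sum_nQ_n^bf\|_p\lesssim\sq{\rho^{-nk}Q_n^bf}$. Applying this to tails shows that the series converges in $H_b^{2k,p}$ whenever the right side is finite.

For the converse, put $Ju=\sum_{a:\,j<k}\ell_a(u)e_a$, and define $J_n$ by $(J_nf)\circ F_w=J(f\circ F_w)$ for $w\in\Lambda_n$. If $f\in H_b^{2k,p}$, the matching and boundary conditions pass to $J_nf$, so $J_nf\in\cV_n^b$. Since $J$ fixes $\cH_{k-1}$,
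\[f-J_nf=R_n(-\Delta)^kf,\qquad\text{where }(R_nu)\circ F_w=\tau_w^k(I-J)G^k(u\circ F_w).\]
Each $\ell_aG^k$ with $j<k$ is integration against an element of $\cH_{k-1}$. Hence $E_n|R_nu|\lesssim\rho^{nk}E_n|u|$, and $R_n^*$ maps $\hat\cV_{n+1}$ into $\cS_{n+2}$.

So $T_n=\rho^{-nk}R_n^*Q_n^b$ is local, with range in $\cS_{n+2}$. As $G^k1\in\cH$, we have $R_n1=(I-J_n)G^k1\in\cV_n$, and therefore $T_n^*1$ is supported near $V_0$. Finally $\rho^{-nk}Q_n^bf=T_n^*(-\Delta)^kf$, and Lemma \ref{square} gives the required bound.

The maps $f\mapsto(\Pi_0^bf,(Q_n^bf)_n)$ and $(h,(f_n))\mapsto h+\sum Q_n^bf_n$ exhibit the spaces defined by the square function as retracts of $\cV_0^b\times L^p(l^2)$, with weights $\rho^{-ns}$. These spaces thus form a complex interpolation scale, and the remaining orders follow.

For (\ref{approx}), write $f-\Pi_n^bf=\sum_{k\ge0}Q_{n+k}^bf$. For (\ref{synth}), write $Q_m^b\sum_nf_n=\sum_{k\ge1}Q_m^bf_{m+k}$. In both cases the $k$-th term gains a factor $\rho^{ks}$.\epf

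\section{The critical orders and the comparison theorem}
Let $\sigma_a=2s_a$ be the order assigned to $\ell_a$ in Theorem \ref{A}. The next statement describes $H_b^{\sigma,p}$ inside $H^{\sigma,p}$, whether or not $\sigma$ is critical. Note that $\ell_a(\Pi_nf)$, for $a=(q,j,\iota)$, is an integral of $f$ over $U_n(q)$ against a multiple of $\eta_{a,n}$.

\begin{proposition}\label{propcompare}
Let $0<\sigma<2M$ and $b\in\{D,N\}$. For $f\in L^p$, with infinite values allowed,
\begin{equation}\label{compare}
\|f\|_{H_b^{\sigma,p}}\asymp\|f\|_{H^{\sigma,p}}+\sum_{a\in\mathcal I\text{ of type }b}\big\|\big(\rho^{n(s_a-s)}\ell_a(\Pi_nf)\big)_n\big\|_{l^p}.
\end{equation}
Moreover, for every $a\in\mathcal I$,
\begin{equation}\label{incr}
\big\|\big(\rho^{n(s_a-s)}\ell_a(Q_nf)\big)_n\big\|_{l^p}\lesssim\|f\|_{H^{\sigma,p}}.
\end{equation}
\end{proposition}

\pf Fix $a=(q,j,\iota)$ and write $U_n=U_n(q)$. By (\ref{mass}), $\mu(U_n)\asymp\rho^{nd_1(q)}$. Since $N^{m_0}>\#\mathcal P$, every $n$-cell has an $(n+1)$-subcell that misses $q$, so $\mu(U_n\setminus U_{n+1})\asymp\mu(U_n)$. On $U_m\setminus U_{m+1}$, the function $(\sum_n|c_n|^21_{U_n})^{1/2}$ lies between $|c_m|$ and $\sum_{n\le m}|c_n|$. Young's inequality for sequences then gives
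\[\sq{c_n1_{U_n}}\asymp\big\|\big(\rho^{nd_1(q)/p}c_n\big)\big\|_{l^p}.\]

Put $g_{a,n}=\eta_{a,n}/\ell_a(\eta_{a,n})\in\cV_n$. Then $\ell_{a'}g_{a,n}=\delta_{aa'}$ and $P_{a,n}f=\ell_a(\Pi_nf)g_{a,n}$. We have $\ell_a(\eta_{a,n})=\rho^{-nj}$ if $\iota=D$. If $\iota=N$, then $\ell_a(\eta_{a,n})\asymp\rho^{-n(j+1)}\mu(U_n)$ by (\ref{flux}). With (\ref{eta}) and Lemma \ref{avg}(a), both cases give
\begin{equation}\label{gnorm}
\sq{c_ng_{a,n}}\asymp\|(\rho^{ns_a}c_n)\|_{l^p}.
\end{equation}

By (\ref{bdry}), $f-\Pi_n^bf=(f-\Pi_nf)+\sum_aP_{a,n}f$. The summands are recovered from the left side by $I-\Pi_n$ and $P_{a,n}$, which are bounded on $L^p(l^2)$. So (\ref{approx}) and (\ref{gnorm}) prove (\ref{compare}). For (\ref{incr}), apply (\ref{gnorm}) and Theorem \ref{LP} to $P_{a,n+1}Q_nf=\ell_a(Q_nf)g_{a,n+1}$.\epf

\textit{Proof of Theorem \ref{A}.} We may assume $\sigma>0$, as the case $\sigma=0$ is then immediate. Take $M>\sigma/2$ so large that $\mathcal I$ contains the functional considered in (a). Let $f\in H^{\sigma,p}$ and $t_n=\ell_a(\Pi_nf)$, so that $t_{n+1}-t_n=\ell_a(Q_nf)$.

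If $\sigma<\sigma_a$, we sum these differences from $0$. By (\ref{incr}) and Young's inequality, the $a$-th term of (\ref{compare}) is $\lesssim\|f\|_{H^{\sigma,p}}$.

If $\sigma>\sigma_a$, then $t_n$ converges, and its limit is a continuous extension of $\ell_a$ from $H^{2M,p}$. Summing from infinity gives
\[\|(\rho^{n(s_a-s)}(t_n-\ell_af))\|_{l^p}\lesssim\|f\|_{H^{\sigma,p}}.\]
So the $a$-th term of (\ref{compare}) is finite exactly when $\ell_af=0$, and it is then $\lesssim\|f\|_{H^{\sigma,p}}$.

Let $X$ be the common kernel of the $\ell_a$ of type $b$ with $\sigma_a<\sigma$. We have shown that $H_b^{\sigma,p}\subset X$, with equality if $\sigma$ is not one of the orders of type $b$. The corresponding $e_a$ span a complement of $X$.

Put $\bar g_{a,L}=L^{-1}\sum_{n=1}^Lg_{a,n}$, so that $\ell_{a'}\bar g_{a,L}=\delta_{aa'}$. If $\sigma\le\sigma_a$, then (\ref{synth}) and (\ref{gnorm}) give $\|\bar g_{a,L}\|_{H^{\sigma,p}}\lesssim L^{-1/p'}$. Thus $\ell_a$ is not continuous, which completes (a).

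For $f\in X$, the function
\[\Pi_nf-\sum_{a\in\mathcal I\text{ of type }b}\ell_a(\Pi_nf)\,\bar g_{a,L_a}\]
belongs to $H_b^{2M,p}$. Take $L_a=1$ if $\sigma_a<\sigma$, in which case $\ell_a(\Pi_nf)\to0$. For the other $a$, let $L_a$ grow fast enough with $n$. These functions then converge to $f$ in $H^{\sigma,p}$, which proves (b).

Finally, suppose $\sigma=\sigma_a$ with $a$ of type $b$. Then $e_a\in X$ and $\ell_a(\Pi_ne_a)=1$ for all $n$, so $e_a\notin H_b^{\sigma,p}$ by (\ref{compare}). This proves (c).\epf

\noindent\textbf{Remark.} Any space on which the relevant functionals form coordinates may serve as the complement. If they are all the functionals of type $b$ with $j<k$, one may take $\cH_{k-1}$ for $b=D$, and $\{h:\Delta^kh\text{ is constant},\ \int h\,d\mu=0\}$ for $b=N$. These are the complements in \cite{CQ1}.

\section{The atomic decomposition at all orders}
To prove Theorem \ref{B} we split the range of $Q_n^b$ into local pieces. Since neighboring cells need not have comparable measure, the basis of each piece must then be chosen with care.

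\begin{lemma}\label{split}
$Q_n^b$ is a sum of mutually orthogonal projections, one for each $n$-cell and one for each star $U_n(x)$. Each has range supported in that cell or star, has bounded rank, and has kernel dominated by a fixed multiple of the kernel of $A_n$.
\end{lemma}

\pf For $w\in\Lambda_n$, let $\mathcal Y(w)$ consist of the $f\in\hat\cV_{n+1}$ supported in $K_w$ with $f\circ F_w\in H^{2M,2}$. It contains $\cU^w$. Let $\theta_{w,a}\in\mathcal Y(w)$ represent the functional $f\mapsto\ell_a(f\circ F_w)$.

The block description of Section 3.1 applies within $K_w$. For $a=(q,j,\iota)$, this functional vanishes on every summand of $\mathcal Y(w)$ except the one labelled $(F_wq,j,\iota)$. So the $\theta_{w,a}$ are mutually orthogonal. By definition they also satisfy $\langle\phi_{a'}^w,\theta_{w,a}\rangle=\delta_{aa'}$ and $\theta_{w,a}\perp\cU_0^w$. Hence the spaces
\[\cD_{w,a}=\operatorname{span}\{\phi_a^w,\theta_{w,a}\}\]
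are orthogonal to each other and to $\cU_0^w$.

Let $\cD(w)$ be the orthogonal complement of $\bigoplus_a\cD_{w,a}$ in $\mathcal Y(w)$. Let $\cD(x)$ be the sum of the $\cD_{w,(q,j,\iota)}$ with $F_wq=x$. The spaces $\cD(w)$ and $\cD(x)$ form an orthogonal decomposition of $\bigoplus_w\mathcal Y(w)$.

The space $\cV_n^b$ splits along this decomposition, by its block description. So does $\cV_{n+1}^b$. Indeed, it is cut out of $\bigoplus_w\mathcal Y(w)$ by the conditions at the points $x\in V_{\Lambda_n}$, and each of these is orthogonality to a vector of $\cD(x)$.

Therefore the orthogonal projection $P$ onto any $\cD(w)$ or $\cD(x)$ commutes with $Q_n^b$. It is a sum of projections onto subspaces of $\cS_{n+2}$ supported in single $n$-cells. So it has bounded rank, and $|Pf|\lesssim E_n|f|$. The operators $PQ_n^b$ are the required projections.\epf

\textit{Proof of Theorem \ref{B}.} Let $\mathbf a_c$ be the kernel of $A_n^c$; it is constant on products of $n$-cells. Let $\mathbf k$ be the kernel of a nonzero projection from Lemma \ref{split}, so $|\mathbf k|\lesssim\mathbf a_c$ with $c=1$. The trace of $\mathbf k$ is at least $1$, and it is carried by boundedly many $n$-cells. So in one of them, $K_w$, we have $\mathbf k(z,z)\gtrsim\mu_w^{-1}$ for $z$ in a set of positive measure. For almost every such $z$, the unit vector $\varphi=\mathbf k(\cdot,z)/\mathbf k(z,z)^{1/2}$ lies in the range and satisfies
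\begin{equation}\label{atom}
|\varphi|\lesssim\mu_w^{1/2}\mathbf a_c(\cdot,z)=\mu_w^{-1/2}A_n^c1_{K_w}.
\end{equation}
Put $w(\varphi)=w$. Since $\mu_w\mathbf a_c(y,z)\mathbf a_c(z,y')\le\mathbf a_{2c}(y,y')$, the projection with kernel $\mathbf k-\varphi\otimes\varphi$ satisfies the same bound with $2c$ in place of $c$. We repeat the selection. The rank is bounded, so we obtain an orthonormal basis of the range satisfying (\ref{atom}) with uniform constants.

Do this for all the projections and all $n$, and add an orthonormal basis of $\cV_0^b$, attached to the empty word. This gives an orthonormal basis of $L^2$ satisfying (a).

Let $u_n=\sum|\langle f,\varphi\rangle|\mu_{w(\varphi)}^{-1/2}1_{K_{w(\varphi)}}$, summed over the $\varphi$ in the range of $Q_n^b$. By (\ref{atom}) and the symmetry of $A_n$,
\[|Q_n^bf|\lesssim A_n^cu_n,\qquad u_n\lesssim A_n^c|Q_n^bf|.\]
Boundedly many terms of $u_n$ are nonzero at any point. So Lemma \ref{avg}(a) and Theorem \ref{LP} give the norm equivalence in (b). The coefficient norm depends only on absolute values and finite sequences are dense for it, so the basis is unconditional.\epf

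\section{Haar and tent expansions: sufficient conditions}
From now on $M=1$. We treat two cases together.

In the \emph{Haar case}, $b=\emptyset$ and $\Xi$ is any basis of the functions $\sum a_i1_{K_i}$ of mean zero. The system is $\{1\}\cup\{\xi^w\}$, and $c_{w,\xi}(f)$ denotes the usual Haar coefficients.

In the \emph{tent case}, $b=D$ and $\Xi$ is any basis of $\mathcal T$. The system is $\{\xi^w\}$, and $c_{w,\xi}(Gu)=r_w\langle u,\tilde\xi^w\rangle$ as in (\ref{green}).

\begin{theorem}\label{core}
Let $\sigma\ge0$.

(a). The Haar system is an unconditional basis of $H^{\sigma,p}$ if and only if $\sigma<\min\{\beta,2\beta/p\}$. In a natural order, it is a Schauder basis if and only if $\sigma<\min\{\mathscr C(p),2\beta/p\}$.

(b). The tent system is an unconditional basis of $H_D^{\sigma,p}$ if and only if
\[\max\{\alpha,2\alpha/p\}<\sigma<2-\max\{\alpha,2\alpha/p'\}.\]
In a natural order, it is a Schauder basis if and only if $2\alpha/p<\sigma<2-2\alpha/p'$.

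In the unconditional ranges the norm is equivalent to $\|c\|_{\sigma,p}$, with $|\int f\,d\mu|$ added in the Haar case.
\end{theorem}

We prove sufficiency in this section and necessity in the next. Put $\Gamma_n=\{w:\rho^{n+1}<\tau_w\le\rho^n\}$. For $w\in\Gamma_n$, the cell $K_w$ lies in an $n$-cell of comparable measure, and these cells have bounded overlap. In particular $\av_{K_w}|g|\lesssim E_n|g|$ on $K_w$. So Lemma \ref{avg}(a) and the duality of $L^p(l^2)$ give
\begin{equation}\label{dual}
\|c\|_{\sigma,p}\asymp\sup\Big\{\Big|\sum\mu_wc_{w,\xi}c'_{w,\xi}\Big|:\|c'\|_{-\sigma,p'}\le1\Big\}.
\end{equation}

\subsection{Synthesis}
Let $\cL_m^\emptyset$ be the space of $g$ with $g\circ F_w\in\cH_1$ for all $w\in\Lambda_m$. Let $\cL_m^D$ be the subspace of functions whose values agree at each point of $V_{\Lambda_m}$ and vanish on $V_0$. Then $\cL_{n+1}^b$ contains $\cV_n^b$, and it contains $\xi^w$ for $w\in\Gamma_n$. Put
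\[\theta^\emptyset(t)=\beta/t,\qquad\theta^D(t)=1-\alpha/t',\]
and note that $\theta^\emptyset(t)<1/t<\theta^D(t)$.

\begin{lemma}\label{bern}
Let $b\in\{\emptyset,D\}$ and $g_m\in\cL_m^b$.

(a). If $0\le s<\theta^b(p)$, then $\|g_m\|_{H_b^{\sigma,p}}\lesssim\rho^{-ms}\|g_m\|_p$.

(b). If $0<s<\theta^b(\max\{p,2\})$, then $\|\sum_mg_m\|_{H_b^{\sigma,p}}\lesssim\sq{\rho^{-ms}g_m}$.
\end{lemma}

\pf Let $g\in\cL_m^b$, $k\ge0$ and $n=m+k$. On the $n$-cells, the matching conditions for $g$ can fail only at points $x\in V_{\Lambda_m}$. For each such $x$, fix a principal address $\omega$. We correct $g$ by multiples of the functions $e_a^v$, $v\in\Lambda_n$, each of which changes just one datum on one cell.

First, on each $n$-cell at $x$ other than $K_n(\omega)$, change the value at $x$ to the value from $K_n(\omega)$. This is unnecessary if $b=D$. Since $\mu(K_m(\omega))\asymp\mu(U_m(x))$, the correction is $\lesssim A_m|g|$. The corrected cell lies along an address with exponent at least $d_2(x)\ge\beta$. By (\ref{mass2}), it occupies a fraction $\lesssim\rho^{k\beta}$ of its $m$-cell.

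Second, if $x\notin V_0$, change the normal derivative on $K_v=K_n(\omega)$ so that the flux vanishes. As $r_u^{-1}\asymp\rho^{-m}\mu_u$ for $u\in\Lambda_m$, the flux of $g$ is $\lesssim\rho^{-m}\int_{U_m(x)}|g|\,d\mu$. The correction is bounded by a multiple of $r_v\asymp\rho^n/\mu_v$ times the flux. With $d=d_1(x)\le\alpha$, it is therefore $\lesssim\rho^{k(1-d)}A_m|g|$, on a fraction $\lesssim\rho^{kd}$ of the $m$-cell.

We obtain $g^{(k)}\in\cV_{m+k}^b$ with
\[(E_m|g-g^{(k)}|^t)^{1/t}\lesssim\rho^{k\theta^b(t)}A_m|g|,\qquad1<t<\infty.\]
Write $g_m=g_m^{(0)}+\sum_{k\ge1}(g_m^{(k)}-g_m^{(k-1)})$, and apply (\ref{synth}) for each fixed $k$. For (a), where $s=0$ is trivial, take $t=p$. For (b), take $t>\max\{p,2\}$ with $s<\theta^b(t)$ and use Lemma \ref{avg}(a),(b). In both cases the $k$-th term carries the summable factor $\rho^{k(\theta^b(t)-s)}$.\epf

Consequently
\begin{equation}\label{syn}
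\Big\|\sum c_{w,\xi}\xi^w\Big\|_{H_b^{\sigma,p}}\lesssim\|c\|_{\sigma,p}
\end{equation}
for all $c$ if $0<s<\theta^b(\max\{p,2\})$, and for $c$ supported in a single $\Gamma_n$ if $0\le s<\theta^b(p)$. In the tent case, the terms of (\ref{green}) with $w\in\Gamma_n$ have total $L^p$ norm $\lesssim\rho^n\|u\|_p$, even after taking absolute values. Hence
\begin{equation}\label{conv}
\text{the tent series of $Gu$ converges in $H_D^{\sigma,p}$ if $u\in L^p$ and $\sigma<2-2\alpha/p'$,}
\end{equation}
and it does so in any order.

\subsection{Unconditional expansions}
Consider the Haar case. For $\sigma=0$ the result follows from Burkholder's inequality and Lemma \ref{avg}(a). Let $0<\sigma<\min\{\beta,2\beta/p\}$, and choose $t>\max\{p,2\}$ with $s<1/t$. We have
\[f-E_nf=(I-E_n)\Pi_0f+\sum_{m<n}(I-E_n)Q_mf+(I-E_n)(f-\Pi_nf).\]
By Lemma \ref{avg} and Theorem \ref{LP},
\[\big\|\big(\rho^{-(m+k)s}(I-E_{m+k})Q_mf\big)_m\big\|_{L^p(l^2)}\lesssim\rho^{k(1/t-s)}\|f\|_{H^{\sigma,p}}.\]
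The term with $\Pi_0f$ is estimated in the same way, and the last term by (\ref{approx}). Hence $\sq{\rho^{-ns}(f-E_nf)}\lesssim\|f\|_{H^{\sigma,p}}$. Since
\begin{equation}\label{haarcoef}
|c_{w,\xi}(f)|1_{K_w}\lesssim E_n|f-E_nf|,\qquad w\in\Gamma_n,
\end{equation}
we obtain $\|c(f)\|_{\sigma,p}\lesssim\|f\|_{H^{\sigma,p}}$. Together with (\ref{syn}), this proves the unconditional expansion and the norm equivalence.

In the tent case, the pairing $(Gu,g)\mapsto\langle u,g\rangle$ identifies $H_D^{2-\sigma,p'}$ with the dual of $H_D^{\sigma,p}$. For $f=Gu$ and finitely supported $c'$,
\[\sum\mu_w\tau_w^{-1}c_{w,\xi}(f)\,c'_{w,\xi}=\Big\langle u,\sum c'_{w,\xi}\tilde\xi^w\Big\rangle.\]
Apply (\ref{syn}) to the basis $\{\tilde\xi\}$ with the parameters $(2-\sigma,p')$, and use (\ref{dual}). For $\sigma<2$ this gives
\begin{align}
\|c(f)\|_{\sigma,p}&\lesssim\|f\|_{H_D^{\sigma,p}}&&\text{if }\sigma>\max\{\alpha,2\alpha/p\},\label{an1}\\
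\sup_n\|c(f)1_{\Gamma_n}\|_{\sigma,p}&\lesssim\|f\|_{H_D^{\sigma,p}}&&\text{if }\sigma>2\alpha/p.\label{an2}
\end{align}
The coefficient functionals thus extend from the dense subspace $GL^p$. If also $\sigma<2-2\alpha/p'$, they are biorthogonal to the tents, because $\Pi_n^D\xi^w\to\xi^w$ both in $H_D^{\sigma,p}$ and in $H_D^{1,2}$, whose norm is equivalent to $\cE^{1/2}$. Now (\ref{syn}), (\ref{conv}) and (\ref{an1}) prove the unconditional part of (b).

\subsection{Expansions in a natural order}
We first prove the analogue of (\ref{an2}) in the Haar case, for $0<\sigma<\min\{\mathscr C(p),2\}$. Put
\[\kappa_n=\sup\{\|h-E_nh\|_p:h\in\cH_0,\ \|h-E_0h\|_p\le1\}.\]
Refining a partition at most doubles the $L^p$ error of approximation by cell averages. So $\mathscr C(p)$ is the supremum of the $\sigma$ with $\kappa_n=O(\rho^{ns})$, and it is positive by Lemma \ref{avg}(c). Inside an $m$-cell, $\Lambda_{m+k+1}$ induces a refinement of $\Lambda_k$. Hence, if $g$ is harmonic on every $m$-cell,
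\begin{equation}\label{sub}
\|g-E_{m+k+1}g\|_p\le2\kappa_k\|g-E_mg\|_p.
\end{equation}

Let $\Theta_m$ be the orthogonal projection onto all such $g$, and let $\Theta_{-1}=0$. The norm of $I-\Theta_m$ is $\lesssim1$ on $L^p$, and it is $\lesssim\rho^m$ from $H^{2,p}$ to $L^p$ by scaling. So $\|f-\Theta_mf\|_p\lesssim\rho^{ms}\|f\|_{H^{\sigma,p}}$ by interpolation. Applying (\ref{sub}) to $(\Theta_m-\Theta_{m-1})f$ for $m<n$, we get
\[\|f-E_nf\|_p\lesssim\Big(\rho^{ns}+\sum_{m<n}\kappa_{n-m-1}\rho^{ms}\Big)\|f\|_{H^{\sigma,p}}\lesssim\rho^{ns}\|f\|_{H^{\sigma,p}}.\]
By (\ref{haarcoef}), this is the required analogue.

Now let $\sigma>0$ lie in either Schauder range, and let $f\in H_b^{2,p}$. Let $S_nf$ be the partial sum over the words with $\tau_w>\rho^n$, including the constant term in the Haar case. Summing (\ref{an2}), or its analogue, over the later generations gives $\|f-S_nf\|_p\lesssim\rho^{ns}\|f\|_{H_b^{\sigma,p}}$. Since $S_nf-\Pi_n^bf\in\cL_{n+1}^b$, Lemma \ref{bern}(a) and (\ref{approx}) yield
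\[\|S_nf-\Pi_n^bf\|_{H_b^{\sigma,p}}\lesssim\rho^{-ns}\|S_nf-\Pi_n^bf\|_p\lesssim\|f\|_{H_b^{\sigma,p}}.\]
The $\Pi_n^b$ are uniformly bounded on $H_b^{\sigma,p}$. Sums over a part of one $\Gamma_n$ are controlled by (\ref{syn}) and (\ref{an2}). So all partial sum operators are uniformly bounded.

Finally, (\ref{an2}) or its analogue at a slightly larger order shows that the $n$-th generation contributes a geometrically small amount in $H_b^{\sigma,p}$. So the series converges for $f$ in the dense subspace $H_b^{2,p}$. This completes the proof of sufficiency.

\section{Haar and tent expansions: necessary conditions}
\subsection{Two obstructions}
Put $(d,\vartheta)=(\beta,0)$ in the Haar case, and $(d,\vartheta)=(\alpha,1-\alpha)$ in the tent case.

\begin{lemma}\label{nec}
(a). If all $\xi^w$ belong to $H^{\sigma,p}$, then $s<\vartheta+d/p$.

(b). If the system is an unconditional basis of $H_b^{\sigma,p}$, then also $s<\vartheta+d/2$.
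\end{lemma}

\pf We may assume $0<s\le1$.

\emph{Step 1.} We find $\xi\in\Xi$, a word $u$, and $\omega\in\pi^{-1}(V_1)$ with $d_\omega=d$, such that for every $w$,
\begin{equation}\label{low}
A_n|(I-\Pi_n)\xi^{wu}|\gtrsim(\rho^n/\tau_w)^\vartheta\quad\text{on }K_n(w\omega),\qquad\text{if }\rho^n<\tau_{wu}.
\end{equation}
For such $n$, the function $g=(I-\Pi_n)\xi^{wu}$ lies in $\hat\cV_n$. It has the same jumps as $\xi^{wu}$, and the same fluxes off $V_0$.

In the Haar case, take $x\in V_1\setminus V_0$ with $d_2(x)=\beta$. Take a principal address $\omega'$ of $x$ and another address $\omega$ with $d_\omega=\beta$. Let $u$ be their longest common prefix, followed by the letters $i'\ne i$ respectively. Some $\xi\in\Xi$ takes different values on $K_i$ and $K_{i'}$. Then $g$ has a fixed nonzero jump at $F_wx$, so
\[1\lesssim\av_{K_n(w\omega)}|g|+\av_{K_n(w\omega')}|g|.\]
Since $K_n(w\omega')$ has measure comparable to its star, (\ref{low}) follows.

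In the tent case, take $x\in V_1\setminus V_0$ with $d_1(x)=\alpha$, a principal address $\omega$, and $u=\emptyset$. The flux of $\xi$ at $x$ is $\cE(\xi,\psi_x)$, which is nonzero for some $\xi\in\Xi$. Computing the flux of $g$ at $F_wx$ gives
\[r_w^{-1}\lesssim\rho^{-n}\int_{U_n(F_wx)}|g|\,d\mu.\]
As $\mu(U_n(F_wx))\asymp\mu_w(\rho^n/\tau_w)^\alpha$, this is (\ref{low}).

\emph{Step 2.} Let $v_k$ be the prefix of $\omega$ of length $k$. For a large fixed $k_0$, put
\[\Phi=\sum_{k\ge k_0}\tau_{v_k}^{2(\vartheta-s)}1_{K_{v_k}}.\]
Each $\Gamma_n$ contains boundedly many of the words $wv_k$. So (\ref{low}) gives
\begin{equation}\label{Phi}
\Phi^w\lesssim\tau_w^{2s}\sum_n\rho^{-2ns}\big(A_n|(I-\Pi_n)\xi^{wu}|\big)^2.
\end{equation}
We have $\mu(K_{v_k}\setminus K_{v_{k+1}})\asymp\tau_{v_k}^d$. Therefore, for any $t>0$,
\begin{equation}\label{int}
\Phi^{1/2}\in L^t\quad\Longrightarrow\quad s<\vartheta+d/t.
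\end{equation}
If $\xi^u\in H^{\sigma,p}$, then (\ref{Phi}) with $w=\emptyset$, Lemma \ref{avg}(a) and (\ref{approx}) give $\Phi^{1/2}\in L^p$. This proves (a).

\emph{Step 3.} Suppose the system is an unconditional basis. Its coefficient functionals agree with the $c_{w,\xi}$ on $H_b^{2,p}$. In the Haar case this holds because $H^{\sigma,p}\subset L^p$, and in the tent case it follows from (a) and (\ref{conv}).

Choose $z\in\cZ$ with $c_{u,\xi}(z)=1$. This is possible by density in the Haar case. In the tent case it is possible because the values of $z$ on $V_1\setminus V_0$ can be prescribed freely. By scaling, $c_{wu,\xi}(z^w)=1$ for every $w$.

For signs $\varepsilon=(\varepsilon_w)_{|w|<L}$, put $f_\varepsilon=\sum_{|w|<L}\varepsilon_w\tau_w^sz^w$. There is a fixed $n_0$ with $z^w\in\cV_{n+n_0}^b$ for $w\in\Gamma_n$. So (\ref{synth}) gives
\[\|f_\varepsilon\|_{H_b^{\sigma,p}}\lesssim\Big\|\Big(\sum_{|w|<L}1_{K_w}\Big)^{1/2}\Big\|_p=\sqrt L.\]
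Let $T_\varepsilon$ multiply $\xi^{wu}$ by $\varepsilon_w$ for $|w|<L$, and annihilate the other basis vectors. These operators are uniformly bounded. The average of $T_{\varepsilon\varepsilon'}f_\varepsilon$ over $\varepsilon$ is $\sum_{|w|<L}\varepsilon'_w\tau_w^s\xi^{wu}$. So this sum has norm $\lesssim\sqrt L$ for every $\varepsilon'$.

Apply (\ref{approx}) to it, and average over $\varepsilon'$ with Khintchine's inequality in $L^p(l^2)$. Then use Lemma \ref{avg}(a) for the family indexed by $(w,n)$, and (\ref{Phi}). The result is
\[\Big\|\Big(\frac1L\sum_{|w|<L}\Phi^w\Big)^{1/2}\Big\|_p\lesssim1.\]
Up to null sets, $(K,\mu)$ is a Bernoulli shift, and $\sum_{|w|=m}\Phi^w$ is the composition of $\Phi$ with the $m$-th power of the shift. Birkhoff's theorem and bounded convergence, applied to $\min\{\Phi,R\}$, give $\int\min\{\Phi,R\}\,d\mu\lesssim1$ uniformly in $R$. Thus $\Phi^{1/2}\in L^2$, and (\ref{int}) proves (b).\epf

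\textit{Proof of necessity in Theorem \ref{core}.} In the Haar case, Lemma \ref{nec} shows that any basis has $\sigma<2\beta/p$, and that an unconditional one also has $\sigma<\beta$. It remains to show that a basis in a natural order has $\sigma<\mathscr C(p)$. We may assume $\sigma>0$.

By Lemma \ref{avg}(c), there is a fixed $k$ such that $(I-E_n)\Pi_{n-k}$ has norm at most $1/2$ on $L^{p'}$ for all $n\ge k$. If $E_ng=0$, duality gives $\|\Pi_{n-k}g\|_p\le\|g\|_p/2$, and so
\[\|g\|_p\le2\|g-\Pi_{n-k}g\|_p\lesssim\rho^{ns}\|g\|_{H^{\sigma,p}}.\]
Take $g=h-E_nh$ with $h\in\cH_0$. The basis property makes $g$ tend to $0$ in $H^{\sigma,p}$, so $\kappa_n=o(\rho^{ns})$. By (\ref{sub}), $\kappa_{m+k+1}\le2\kappa_m\kappa_k$ for all $m,k$. Hence the sequence $2\rho^{-ns}\kappa_{n-1}$ is submultiplicative. It tends to zero, so it decays exponentially, and $\sigma<\mathscr C(p)$.

In the tent case, Lemma \ref{nec} shows that any basis has $\sigma<2-2\alpha/p'$, and that an unconditional one also has $\sigma<2-\alpha$. By (\ref{conv}), the biorthogonal functionals are represented by the functions $r_w\tilde\xi^w$, which must therefore lie in $H_D^{2-\sigma,p'}$. By reflexivity they form a basis of that space, and it is unconditional if the original basis is. Lemma \ref{nec}, applied to $\{\tilde\xi\}$ and $(2-\sigma,p')$, gives $\sigma>2\alpha/p$, and also $\sigma>\alpha$ in the unconditional case.\epf

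\subsection{Proof of Theorem \ref{C}}
The following arguments apply to both kinds of bases. If $\sigma\ge2k$, then (\ref{lift}) reduces the problem to $k=0$. For $\mathfrak H_0$ the result is Theorem \ref{core}(a).

Suppose $\mathfrak T_0$ is a basis of $H^{\sigma,p}$. Then $\sigma<2-2\alpha/p'$ by Lemma \ref{nec}(a). By Lemma \ref{bern}(a) and (\ref{conv}), the closed span of the tents is the closure of $H_D^{\sigma,p}$. It must have codimension $\#V_0$. By Theorem \ref{A}, this means $\sigma>2d_1(q)/p$ for all $q\in V_0$. Whenever this holds and $\sigma<2$, we have $H^{\sigma,p}=\cH_0\oplus H_D^{\sigma,p}$. So Theorem \ref{core}(b) gives exactly the stated ranges.

Now let $\sigma<2k$, and put $t=2k-\sigma$. The tents span a dense subspace of $L^p$, and so does the Haar system. Therefore the closed span in $H^{\sigma,p}$ of their images under $G^k$ is, in both cases, the closure of $H_D^{\sigma,p}$. By Theorem \ref{A}, this has codimension at most $k\#V_0<\dim\cH_k$. So $\mathfrak T_k$ is not a basis.

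For $\mathfrak H_k$ to be a basis, the codimension must equal $k\#V_0$. By Theorem \ref{A}, this means
\begin{equation}\label{last}
t<2-2d_1(q)/p\qquad\text{for all }q\in V_0.
\end{equation}
Under (\ref{last}) we have $H^{\sigma,p}=\cH_{k-1}\oplus G^kH_D^{-t,p}$. So $\mathfrak H_k$ is a basis exactly when the Haar system is a basis of $H_D^{-t,p}$. By reflexivity, this holds exactly when the biorthogonal system is a basis of $H_D^{t,p'}$. Up to normalization, that system is again a Haar system.

It contains the constant $1$, which by (\ref{compare}) lies in $H_D^{t,p'}$ exactly when $t<2\alpha_-/p'$. In that case $H_D^{t,p'}=H^{t,p'}$ by Theorem \ref{A}, and (\ref{last}) holds automatically because $t<2/p'=2-2/p$. Theorem \ref{core}(a), together with $\alpha_-\le\beta$, now gives the stated lower bounds for $\sigma-2k$. The norm equivalence follows from (\ref{dual}).\hfill$\square$

\end{document}
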